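\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathsf E}}
\renewcommand{\P}{{\mathsf P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Pcal}{{\mathcal P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Martingale exit times and minimum curvature flow\\ via a midpoint inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

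\begin{abstract}
For how long can a normalized martingale be guaranteed to stay in a compact set? Larsson and Ruf showed that the answer is a viscosity solution of the arrival time equation for minimum curvature flow, and the only one under a geometric condition on the set. We give a short, self-contained proof of both statements in full generality. It is built on one linear inequality between the values of a function at the midpoint and at the ends of a segment. After an exponential change of variable, this inequality holds for a risk-sensitive version of the value function, and also for an inf-convolution of any supersolution. The first fact gives the supersolution property and the second gives uniqueness. The proof uses no measurable selection, no stochastic differential equation, and neither the Crandall--Ishii lemma nor Alexandrov's theorem.

\bigskip

\textbf{MSC 2020 Classification:} 93E20; 49L25; 35J60

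\bigskip

\textbf{Keywords:} Curvature flow, Risk-sensitive control, Comparison principle
\end{abstract}

\section{Introduction and main results}\label{S_intro}

Fix a dimension $d\ge2$ and a nonempty compact set $K\subset\R^d$. Call a continuous $\R^d$-valued martingale $X$ \emph{normalized} if $\tr\langle X\rangle(t)\equiv t$. No such martingale remains in $K$ forever. For how long can it be made to remain there with probability one? \citet{LR24} answered this in terms of \emph{minimum curvature flow}, which moves a convex surface inward at half its smallest principal curvature. When $K$ is a simplex, their answer determines the sharp time horizon for relative arbitrage; see \citet{LR21}. The aim of this paper is a simpler proof of their characterization.

To state it, equip $\Omega=C(\R_+,\R^d)$ with locally uniform convergence and let $X$ be the coordinate process. Write $\Pcal_x$ for the set of laws on $\Omega$ that make $X$ a normalized martingale with $X(0)=x$. The exit time and the value function are
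\begin{equation}\label{eq_v}
\tau_K=\inf\{t\ge0\colon X(t)\notin K\},\qquad v(x)=\sup_{\P\in\Pcal_x}\P\text{-}\essinf\tau_K,\quad x\in K.
\end{equation}
The arrival time equation of the flow is
\begin{equation}\label{eq_PDE}
F(\nabla u,\nabla^2u)=1,\qquad F(p,M)=\inf\Big\{-\frac12\tr(aM)\colon a\succeq0,\ \tr(a)=1,\ ap=0\Big\}.
\end{equation}
The following results are Theorems~1.1 and~1.2 of \citet{LR24}. Both the equation and the boundary condition are meant in the viscosity sense, which is recalled in Section~\ref{S_visc}.

\begin{theorem}\label{T_existence}
For every compact $K\subset\R^d$, $d\ge2$, the function $v$ is upper semicontinuous and solves \eqref{eq_PDE} in $\interior(K)$ with zero boundary condition.
\end{theorem}

\begin{theorem}\label{T_uniqueness}
Suppose in addition that there are invertible affine maps $T_n$ of $\R^d$ that converge to the identity and satisfy $T_n(K)\subset\interior(K)$. Then \eqref{eq_PDE} has no upper semicontinuous solution with zero boundary condition other than $v$.
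\end{theorem}

The hypothesis of Theorem~\ref{T_uniqueness} is met by every convex body with an interior point. It cannot simply be dropped; see \citet[Example~4.3]{LR24}.

The original proof starts from a dynamic programming principle at stopping times, obtained by measurable selection and conditional essential infima. The subsolution property then comes from a change of measure. The supersolution property is split into three cases, which require a singular stochastic differential equation and a perturbation argument of \citet{ST02}. Uniqueness rests on the Crandall--Ishii lemma \citep[Theorem~3.2]{CIL92}, and through it on the almost everywhere twice differentiability of convex functions. The recent work of \citet{LSS25} on eigenvalue constraints also proceeds by dynamic programming.

We work instead with the following notion. For $\lambda>0$, call a bounded function $w$ on a set $U\subset\R^d$ a \emph{$\lambda$-barrier} if $f=e^{-\lambda w}$ satisfies the midpoint inequality
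\begin{equation}\label{eq_mid}
f(x+h)+f(x-h)\ge2\cosh\big(\sqrt{2\lambda}\,|h|\big)f(x)\quad\text{whenever }[x-h,x+h]\subset U.
\end{equation}
For smooth $w$ on an open set this implies $\lambda\nabla w\nabla w^\top-\nabla^2w\succeq2I$, and therefore $F(\nabla w,\nabla^2w)\ge1$. In effect, the constraint $ap=0$ in \eqref{eq_PDE} has been traded for a penalty. Critical points now need no separate treatment. Moreover, \eqref{eq_mid} is linear in $f$, so it is preserved by mollification.

Barriers arise in two ways. First, the risk-sensitive value function
\begin{equation}\label{eq_vlambda}
v_\lambda(x)=-\frac1\lambda\log\inf_{\P\in\Pcal_x}\E_\P\big[e^{-\lambda\tau_K}\big],\quad x\in K,
\end{equation}
is a $\lambda$-barrier, as one sees by running a Brownian motion along the segment. Since $v=\inf_\lambda v_\lambda$, it follows that $v$ is a supersolution. Second, the inf-convolution of \emph{any} nonnegative supersolution with $\frac\lambda4|\cdot|^4$ is a $\lambda$-barrier away from $\partial K$; see Lemma~\ref{L_infconv}. After mollification it becomes a classical supersolution, and comparison follows from the definition of subsolution. The same exponential reduces the subsolution property of $v$ to one application of It\^o's formula.

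Several ingredients come from earlier work. Approximating an essential supremum by $L^p$ norms, in order to represent a curvature flow, is due to \citet{BCQ01}; see also \citet{DDR10}. From \citet{LR24} we take the compactness argument, the nonnegativity of supersolutions, and the affine change of variables. They also use the functional in \eqref{eq_vlambda}, to prove semicontinuity, and Brownian motion on a segment, to prove quasi-concavity. Up to sign and scaling, $F$ is the quasiconvexity operator, for which comparison principles were proved by \citet{BGJ13} and, more simply, by \citet{BJ14}. Quasiconvexity is approached through stronger convexity properties in \citet{KLM22} and \citet{BPR23}. Inf-convolution is a standard device for viscosity solutions \citep{JLS88}. The idea of regularizing until a finite difference inequality holds exactly, and so avoiding Alexandrov's theorem, was used by \citet{AS10} for the infinity Laplacian. What we believe to be new is Lemma~\ref{L_infconv}, together with the organization of the whole proof around \eqref{eq_mid}. We do not revisit the further results of \citet{LR24} on convex bodies and smooth value functions.

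The paper proceeds as follows. Section~\ref{S_value} collects the facts needed about $v$ and $v_\lambda$. Section~\ref{S_visc} proves Theorem~\ref{T_existence}. Section~\ref{S_comp}, which involves no probability, proves a comparison principle and deduces Theorem~\ref{T_uniqueness}.

One technical remark is in order. A continuous process $Y$ with bounded initial value is a normalized martingale exactly when $Y$ and $|Y|^2-t$ are both martingales. This property passes from any filtration to the one generated by $Y$, and from there to its right-continuous version. In particular, optional stopping applies at $\tau_K$.

\section{The value function and its exponential approximation}\label{S_value}

Every limit of martingale laws that we need is covered by the following lemma.

\begin{lemma}\label{L_compact}
Let $x\in K$, $T\ge0$ and $r_n\to0$. Let $\P_n$ be laws under which $X$ is a normalized martingale with $|X(0)-x|\le r_n$. If $\P_n(\tau_K<t)\to0$ for each $t<T$, then $\tau_K\ge T$ almost surely under some $\P\in\Pcal_x$. In particular, $v(x)\ge T$.
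\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality gives $\E_{\P_n}[|X(t)-X(s)|^4]\le C(t-s)^2$, where $C$ depends only on $d$. By Kolmogorov's criterion, laws with such a bound and with uniformly bounded initial values form a weakly relatively compact set; see \citet[Theorems~IV.4.1 and~XIII.1.8]{RY99}. Let $\P$ be a limit point. The moment bound makes $|X(t)|^2$ uniformly integrable under the $\P_n$, so $X$ and $|X|^2-t$ remain martingales under $\P$. Thus $\P\in\Pcal_x$. The set $\{\tau_K<t\}=\bigcup_{s<t}\{X(s)\notin K\}$ is open in $\Omega$, so the Portmanteau theorem yields $\P(\tau_K<t)=0$ for each $t<T$.
\end{proof}

\begin{proposition}\label{P_value}
\begin{enumerate}
\item\label{P_inf} $0\le v\le v_\lambda\le\diam(K)^2$ for all $\lambda>0$, and $v=\inf_{n\in\N}v_n$.
\item\label{P_usc} $v$ is upper semicontinuous, and the supremum in \eqref{eq_v} is attained.
\item\label{P_opt} If $\P\in\Pcal_x$ is optimal and $0\le t<v(x)$, then $v(X(t))\ge v(x)-t$, $\P$-a.s.
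\item\label{P_bar} $v_\lambda$ is a $\lambda$-barrier on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{P_inf}: Let $x\in K$. The set $\Pcal_x$ is nonempty, since it contains the law of Brownian motion along a line. For $\P\in\Pcal_x$ we have $\E_\P[t\wedge\tau_K]=\E_\P[|X(t\wedge\tau_K)-x|^2]\le\diam(K)^2$. With Jensen's inequality this gives
\[
0\le\P\text{-}\essinf\tau_K\le-\frac1\lambda\log\E_\P\big[e^{-\lambda\tau_K}\big]\le\E_\P[\tau_K]\le\diam(K)^2,
\]
and the stated bounds follow. Now put $T=\inf_nv_n(x)$ and choose $\P_n\in\Pcal_x$ with $\E_{\P_n}[e^{-n\tau_K}]\le2e^{-nT}$. For $t<T$, Markov's inequality gives $\P_n(\tau_K<t)\le2e^{-n(T-t)}\to0$. Hence $v(x)\ge T$ by Lemma~\ref{L_compact}.

\ref{P_usc}: Suppose $x_n\to x$ in $K$ and $v(x_n)\to T$. Choose $\P_n\in\Pcal_{x_n}$ under which $\tau_K\ge v(x_n)-1/n$ almost surely. Lemma~\ref{L_compact} provides $\P\in\Pcal_x$ under which $\tau_K\ge T$. This proves upper semicontinuity, and the choice $x_n=x$ produces an optimal law.

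\ref{P_opt}: Let $y\in K$ be any point in the support of the law of $X(t)$. Let $\P_n$ be the law of $X(t+\cdot)$ conditional on the event $\{|X(t)-y|<1/n\}$. This event has positive probability and is known at time $t$, so $X$ is a normalized martingale under $\P_n$. Moreover $\tau_K\ge v(x)-t$, $\P_n$-a.s. Lemma~\ref{L_compact} gives $v(y)\ge v(x)-t$.

\ref{P_bar}: Let $[x-h,x+h]\subset K$ with $h\ne0$, and let $\P_\pm\in\Pcal_{x\pm h}$. Take a one-dimensional Brownian motion $W$ and processes $Y_\pm$ with laws $\P_\pm$, all three independent. Put $\theta=\inf\{t\colon|W(t)|=|h|\}$. Define $Y(t)=x+W(t)h/|h|$ for $t\le\theta$, and $Y(t)=Y_\pm(t-\theta)$ for $t>\theta$ on the event $\{W(\theta)=\pm|h|\}$. By independence, $Y$ is a normalized martingale started at $x$. Its exit time from $K$ is $\theta$ plus that of the selected process $Y_\pm$. Stopping the martingale $e^{-\lambda t}\cosh(\sqrt{2\lambda}\,W(t))$ at $\theta$ shows that $\E[e^{-\lambda\theta}]=1/\cosh(\sqrt{2\lambda}\,|h|)$, and by symmetry each sign of $W(\theta)$ contributes one half. Therefore
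\[
e^{-\lambda v_\lambda(x)}\le\frac{\E_{\P_+}[e^{-\lambda\tau_K}]+\E_{\P_-}[e^{-\lambda\tau_K}]}{2\cosh(\sqrt{2\lambda}\,|h|)}.
\]
Taking the infimum over $\P_+$ and $\P_-$ gives \eqref{eq_mid}.
\end{proof}

\section{The viscosity solution property}\label{S_visc}

This section contains the proof of Theorem~\ref{T_existence}. Upper and lower stars denote upper and lower semicontinuous envelopes, taken relative to the domain of the function. We abbreviate $F[\varphi]=F(\nabla\varphi,\nabla^2\varphi)$, and likewise for $F_*$ and $F^*$. A function $\varphi$ \emph{touches} $u$ from above (below) at $x$ if it is $C^2$ near $x$, agrees with $u$ at $x$, and satisfies $\varphi\ge u$ ($\varphi\le u$) at all nearby points of the domain of $u$.

A bounded function $u\colon K\to\R$ is a \emph{subsolution} of \eqref{eq_PDE} if $F_*[\varphi](x)\le1$ whenever $\varphi$ touches $u^*$ from above at $x\in\interior(K)$. It has \emph{zero boundary condition} if the same is true at those $x\in\partial K$ where $u^*(x)>0$. It is a \emph{supersolution} if $F^*[\varphi](x)\ge1$ whenever $\varphi$ touches $u_*$ from below at $x\in\interior(K)$. Here zero boundary condition extends the requirement to those $x\in\partial K$ where $u_*(x)<0$. A \emph{solution} is both a subsolution and a supersolution.

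Nothing changes if one admits only $\varphi\in C^2(\R^d)$ that lie above $u^*$ (below $u_*$) on all of $K$, as \citet{LR24} do. Indeed, $\varphi$ can be replaced by $\chi\varphi\pm(1-\chi)\sup|u|$, where $\chi$ is a smooth cutoff with small support that equals one near $x$.

By the spectral theorem, each matrix $a$ in \eqref{eq_PDE} is a convex combination of matrices $\xi\xi^\top$ with $\xi$ a unit vector orthogonal to $p$. Hence
\begin{equation}\label{eq_F}
F(p,M)=\min\Big\{-\frac12\xi^\top M\xi\colon|\xi|=1,\ \xi^\top p=0\Big\}.
\end{equation}
Three facts follow. We have $F_*=F$, by compactness of the unit sphere. We have $F^*=F$ where $p\ne0$, because a minimizer for $p$ can be projected onto the orthogonal complement of any nearby vector. Finally $F^*(0,0)=0$, because $|F(p,M)|\le|M|/2$, where $|M|$ is the operator norm. We will also use the identity
\begin{equation}\label{eq_exp}
\nabla^2g-2\lambda gI=\lambda g\big(\lambda\nabla\varphi\nabla\varphi^\top-\nabla^2\varphi-2I\big)\quad\text{for }g=e^{-\lambda\varphi}.
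\end{equation}

\subsection{The subsolution inequality}

\begin{proof}[Proof that $v$ is a subsolution with zero boundary condition]
By Proposition~\ref{P_value}\ref{P_usc}, $v^*=v$. Let $\varphi\in C^2(\R^d)$ satisfy $\varphi\ge v$ on $K$ and $\varphi(x)=v(x)$. If $v(x)=0$, only the case $x\in\interior(K)$ has to be considered. Then $\varphi$ has a local minimum at $x$, and so $F[\varphi](x)\le0$.

Now let $v(x)>0$, and suppose that $F[\varphi](x)>1$. Write $p=\nabla\varphi(x)$ and $M=\nabla^2\varphi(x)$. Then $\lambda pp^\top-M-2I$ is positive definite for some $\lambda>0$ (this is Finsler's lemma). For otherwise there are unit vectors $\xi_n$ with $n(\xi_n^\top p)^2\le2+\xi_n^\top M\xi_n$. A limit point $\xi$ has $\xi^\top p=0$ and $\xi^\top M\xi\ge-2$, contrary to $F(p,M)>1$. By \eqref{eq_exp}, there are thus $\varepsilon>0$ and a closed ball $B$ centered at $x$ on which $g=e^{-\lambda\varphi}$ satisfies $\frac12\nabla^2g\succeq(\lambda g+\varepsilon)I$.

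Take an optimal $\P\in\Pcal_x$ and set $Z(t)=e^{-\lambda t}g(X(t))$. Let $\theta>0$ be the minimum of $v(x)/2$ and the hitting time of $\partial B$. Since $\tr\langle X\rangle(t)\equiv t$, It\^o's formula gives
\[
\E_\P[Z(\theta)]\ge Z(0)+\varepsilon\,\E_\P\Big[\int_0^\theta e^{-\lambda t}dt\Big]>Z(0).
\]
On the other hand, for each $t<v(x)$, Proposition~\ref{P_value}\ref{P_opt} gives $t+\varphi(X(t))\ge t+v(X(t))\ge\varphi(x)$ almost surely, that is, $Z(t)\le Z(0)$. As $Z$ is continuous, $Z(\theta)\le Z(0)$ almost surely. This is a contradiction.
\end{proof}

\subsection{The supersolution inequality}

We first check that barriers are supersolutions.

\begin{lemma}\label{L_barrier}
Let $w$ be a $\lambda$-barrier on an open set $U$, and let $\varphi$ be $C^2$. If $w_*-\varphi$ has a local minimum at $x\in U$, then $F[\varphi](x)\ge1$.
\end{lemma}

\begin{proof}
We may assume $\varphi(x)=w_*(x)$, so that $g=e^{-\lambda\varphi}\ge e^{-\lambda w}$ near $x$. Choose $x_n\to x$ with $w(x_n)\to w_*(x)$. Applying \eqref{eq_mid} at $x_n$ and passing to the limit gives
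\[
g(x+h)+g(x-h)\ge2\cosh\big(\sqrt{2\lambda}\,|h|\big)g(x)
\]
for all small $h$. The second-order terms in $h$ show that $\nabla^2g(x)\succeq2\lambda g(x)I$. By \eqref{eq_exp}, every unit vector $\xi$ orthogonal to $\nabla\varphi(x)$ satisfies $\xi^\top\nabla^2\varphi(x)\xi\le-2$.
\end{proof}

\begin{proof}[Proof that $v$ is a supersolution with zero boundary condition]
The boundary condition holds because $v\ge0$. Let $\varphi\in C^2(\R^d)$ satisfy $\varphi\le v_*$ on $K$, with equality at $x\in\interior(K)$. After subtracting $|\cdot-x|^4$ from $\varphi$, we have $v_*-\varphi\ge|\cdot-x|^4$ on $K$. By Proposition~\ref{P_value}\ref{P_inf} there are $x_n\to x$ and $\lambda_n>0$ with $v_{\lambda_n}(x_n)\to v_*(x)$. Let $y_n$ minimize $(v_{\lambda_n})_*-\varphi$ over $K$. Since $v_*\le(v_{\lambda_n})_*$,
\[
|y_n-x|^4\le(v_{\lambda_n})_*(y_n)-\varphi(y_n)\le v_{\lambda_n}(x_n)-\varphi(x_n)\to0.
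\]
So $y_n\to x$, and $y_n\in\interior(K)$ for large $n$. Proposition~\ref{P_value}\ref{P_bar} and Lemma~\ref{L_barrier} give $F[\varphi](y_n)\ge1$ for these $n$. Hence $F^*[\varphi](x)\ge1$, and Theorem~\ref{T_existence} is proved.
\end{proof}

\section{Comparison through barriers, and uniqueness}\label{S_comp}

We obtain Theorem~\ref{T_uniqueness} from the following comparison principle.

\begin{theorem}\label{T_comparison}
Let $u$ be an upper semicontinuous subsolution and $w$ a lower semicontinuous supersolution of \eqref{eq_PDE}, both with zero boundary condition. If $T(x)=Ax+b$ is invertible and $T(K)\subset\interior(K)$, then $u\le|A^{-1}|^2\,w\circ T$ on $K$.
\end{theorem}

Under the hypothesis of Theorem~\ref{T_uniqueness} we may take $T=T_n$ and let $n\to\infty$. This gives $u\le w^*$, which is the comparison principle of \citet[Theorem~4.1]{LR24}. If $u_1$ and $u_2$ are upper semicontinuous solutions with zero boundary condition, the choice $w=(u_2)_*$ yields $u_1\le w^*\le u_2$. By symmetry $u_1=u_2$, and Theorem~\ref{T_uniqueness} follows from Theorem~\ref{T_existence}.

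The key to Theorem~\ref{T_comparison} is that inf-convolution turns supersolutions into barriers. A supersolution is constrained only in directions orthogonal to its gradient. The kernel supplies a bound in the one remaining direction, and it also keeps the gradient away from zero.

\begin{lemma}\label{L_infconv}
Let $w\colon K\to[0,C]$ be a lower semicontinuous supersolution of \eqref{eq_PDE}, and let $\lambda>0$. Then the continuous function
\[
w_\lambda(x)=\min_{y\in K}\Big\{w(y)+\frac\lambda4|x-y|^4\Big\},\quad x\in\R^d,
\]
is a $\lambda$-barrier on $U_\lambda=\{x\colon\dist(x,K^c)>(4C/\lambda)^{1/4}\}$.
\end{lemma}

\begin{proof}
1. Let $x\in U_\lambda$ and $|\xi|=1$, and let $\phi$ touch $s\mapsto w_\lambda(x+s\xi)$ from below at $s=0$. We claim that
\begin{equation}\label{eq_1d}
\phi''(0)\le-2+\lambda\phi'(0)^2.
\end{equation}
Let $\bar y$ attain the minimum defining $w_\lambda(x)$, and put $z=x-\bar y$. Then $\frac\lambda4|z|^4\le w_\lambda(x)\le C$, so $\bar y\in\interior(K)$. For $y\in K$ and small $s$ we have
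\begin{equation}\label{eq_Psi}
\Psi(s,y):=\phi(s)-\frac\lambda4|x+s\xi-y|^4\le w(y),\quad\text{with equality at }(0,\bar y).
\end{equation}
We use \eqref{eq_Psi} three times: with $s$ fixed, with $y$ fixed, and with $s$ depending on $y$.

First, $\Psi(0,\cdot)$ touches $w$ from below at $\bar y$. Its gradient there is $\lambda|z|^2z$, and its Hessian is $-\lambda|z|^2I-2\lambda zz^\top$. As $F^*(0,0)=0$, the supersolution inequality forces $z\ne0$. By \eqref{eq_F} it then reads
\begin{equation}\label{eq_z}
\lambda|z|^2\ge2.
\end{equation}

Second, write $\xi=\alpha z/|z|+q$ with $q^\top z=0$, so that $\alpha^2+|q|^2=1$. Since $\Psi(\cdot,\bar y)$ has a local maximum at zero, $\partial_s\Psi(0,\bar y)=0$. This says that
\begin{equation}\label{eq_slope}
\phi'(0)=\lambda|z|^3\alpha.
\end{equation}

Third, $\Psi(s,\bar y+sq)=\phi(s)-\frac\lambda4(|z|+s\alpha)^4$, and we show that its second derivative at zero satisfies
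\begin{equation}\label{eq_second}
\phi''(0)-3\lambda|z|^2\alpha^2\le-2|q|^2.
\end{equation}
If $q=0$, this is the second-order condition at the local maximum just mentioned. If $q\ne0$, define
\[
\psi(y)=\Psi\Big(\frac{q^\top(y-\bar y)}{|q|^2},\,y\Big).
\]
By \eqref{eq_Psi}, $\psi$ touches $w$ from below at $\bar y$. Because $\partial_s\Psi(0,\bar y)=0$, its gradient at $\bar y$ is again $\lambda|z|^2z$, which is nonzero and orthogonal to $q$. The supersolution inequality and \eqref{eq_F} therefore give $q^\top\nabla^2\psi(\bar y)q\le-2|q|^2$. Since $\psi(\bar y+sq)=\Psi(s,\bar y+sq)$, this is \eqref{eq_second}.

Using \eqref{eq_second}, then \eqref{eq_z} twice, and finally \eqref{eq_slope}, we obtain the claim:
\[
\phi''(0)+2\le(2+3\lambda|z|^2)\alpha^2\le4\lambda|z|^2\alpha^2\le\lambda^3|z|^6\alpha^2=\lambda\phi'(0)^2.
\]

2. Let $[x-r\xi,x+r\xi]\subset U_\lambda$ with $|\xi|=1$ and $r>0$, and put $f(s)=e^{-\lambda w_\lambda(x+s\xi)}$. Let $g$ solve $g''=2\lambda g$ with $g(\pm r)=f(\pm r)$. Then $2\cosh(\sqrt{2\lambda}\,r)g(0)=f(r)+f(-r)$, so \eqref{eq_mid} will follow from $f\le g$ on $[-r,r]$.

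Suppose instead that $f-g$ has a maximum $m>0$, necessarily at some $s_0\in(-r,r)$. Then $g+m\ge f>0$, and $\phi=-\frac1\lambda\log(g+m)$ touches $s\mapsto w_\lambda(x+s\xi)$ from below at $s_0$. Step~1, applied at $x+s_0\xi$, and the one-dimensional case of \eqref{eq_exp} give $g''(s_0)\ge2\lambda(g(s_0)+m)$. This contradicts $g''=2\lambda g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_comparison}]
We have $w\ge0$. Otherwise a constant would touch $w$ from below at a negative minimum, forcing $F^*(0,0)\ge1$. So Lemma~\ref{L_infconv} applies with $C=\sup w$. Fix $\lambda$ so large that the open set $U_\lambda$ contains the compact set $T(K)$.

Let $\rho_\delta$ be a smooth probability density supported in the ball of radius $\delta$ about the origin, and put
\[
\psi_\delta=-\frac1\lambda\log\big(\rho_\delta*e^{-\lambda w_\lambda}\big).
\]
This function is smooth and nonnegative, and it converges to $w_\lambda$ as $\delta\to0$. Inequality \eqref{eq_mid} is linear and translation invariant, so for small $\delta$ the function $\psi_\delta$ is a $\lambda$-barrier on a neighborhood of $T(K)$. Lemma~\ref{L_barrier}, with $\psi_\delta$ as its own test function, shows that $F[\psi_\delta]\ge1$ on $T(K)$.

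Take $c>|A^{-1}|^2$ and set $\varphi=c\,\psi_\delta\circ T$. If $x\in K$ and $\xi$ is a unit vector orthogonal to $\nabla\varphi(x)$, then $A\xi$ is orthogonal to $\nabla\psi_\delta(T(x))$. Consequently
\[
-\frac12\xi^\top\nabla^2\varphi(x)\xi=-\frac c2(A\xi)^\top\nabla^2\psi_\delta(T(x))A\xi\ge c|A\xi|^2\ge\frac c{|A^{-1}|^2}>1.
\]
Thus $F_*[\varphi]=F[\varphi]>1$ throughout $K$. Let $x$ maximize $u-\varphi$ over $K$. The subsolution inequality fails at $x$, so $x\in\partial K$ and $u(x)\le0\le\varphi(x)$. Hence $u\le\varphi$ on $K$. Letting $\delta\to0$ and $c\downarrow|A^{-1}|^2$, and using $w_\lambda\le w$ on $K$, we conclude that $u\le|A^{-1}|^2\,w\circ T$.
\end{proof}

\end{document}
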